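\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\title{A Short Proof of the Szemer\'edi-Trotter Theorem\\ in the Complex Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof that the number of incidences between $n$ points and $e$ lines
in $\C^2$ is at most $5n^{2/3}e^{2/3}+n+e$. It solves one system of linear equations and
counts roots of polynomials in one variable. No topology, factorization in several
variables, resultant, or form of B\'ezout's theorem is needed.
\end{abstract}

\section{Introduction}

The theorem of Szemer\'edi and Trotter~\cite{SzT} bounds the number of incidences between
$n$ points and $e$ lines in $\R^2$ by $O(n^{2/3}e^{2/3}+n+e)$. Its classical short proofs,
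by cuttings~\cite{CEGSW}, crossing numbers~\cite{Sz}, and polynomial
partitions~\cite{KMS}, all use the fact that a line separates the real plane.
T\'oth~\cite{T} established the same bound in $\C^2$, with leading coefficient $10^{60}$,
by carrying the original argument over to $\R^4$. Zahl~\cite{Z} found a second proof by
polynomial partitioning, and Solymosi and Tao~\cite{SoT} gave a shorter argument that
loses an $\varepsilon$ in the exponent.

In 2026, Lewko~\cite{L} and, independently, Miao and Xie~\cite{MX} discovered algebraic
proofs that work over every field, with an extra term in positive characteristic.
Lewko's leading coefficient is $3$. Yu~\cite{Y} compares the two proofs and refines them.
Both bound the intersection of a polynomial with one of its derivatives, and both have to
set aside the factors that these two have in common. We show that this part of the
argument can be dropped: it is enough to look at a single line.

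\begin{theorem}\label{main}
For every set of $n$ points and every set of $e$ lines in $\C^2$, the number of
point-line incidences is at most
$$5n^{2/3}e^{2/3}+n+e.$$
\end{theorem}

This contains the main theorem of~\cite{T}, whose bound is $Cn^{2/3}e^{2/3}+3n+3e$.
The order of magnitude cannot be improved, since the extremal configurations in $\R^2$
are also configurations in $\C^2$. The proof occupies
Sections~\ref{sec:contact}--\ref{sec:comb} and relies on none of the cited papers.
We have chosen brevity over a smaller coefficient.

\paragraph{Corollaries.}
The usual bound on the number of lines with many points follows at once.

\begin{coro}
Given $n$ points in $\C^2$ and an integer $t\geq 2$, at most
$1000n^2/(t-1)^3+2n/(t-1)$ lines contain $t$ or more of the points.
\end{coro}

Indeed, if there are $m$ such lines, then $(t-1)m\leq 5n^{2/3}m^{2/3}+n$, and one of the
two terms on the right is at least $(t-1)m/2$. Further consequences, concerning
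connecting lines, sums and products, and similar copies of a pattern, are listed
in~\cite{T}.

\paragraph{Possible generalizations.}
The proof is valid without change over every field of characteristic zero. In
characteristic $p\geq 5$, Lemma~\ref{pencil} below is false, because $x^p-s=(x-s)^p$ for
all $s\in\mathbb{F}_p$. Our argument says nothing about the conjecture in~\cite{T} on
arbitrary $d$-flats in $\R^{2d}$.

\section{Preliminaries}

\subsection{Outline}\label{ssec:out}

The closest earlier proof is that of Lewko~\cite{L}. It has four steps.

\begin{itemize}\itemsep 0pt
\item[(i)] Introduce a third variable $z$ for the slope, and find a polynomial
$F(x,y,z)$, of low degree in $z$, that vanishes along all the given lines.
\item[(ii)] Show that if many of the given lines meet at a point, then $F$ vanishes to
high order at that point along \emph{every} nonvertical line through it.
\item[(iii)] Make $F$ squarefree, pass to a generic slope, and remove the factors that are
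constant in that direction. Then bound the sum of the orders of vanishing by a
B\'ezout-type count for $F$ and its derivative.
\item[(iv)] Count separately the incidences at points where the order of vanishing is
infinite.
\end{itemize}

Miao and Xie~\cite{MX} use the same three variables. They impose conditions of higher
order at the points, prove a B\'ezout-type bound involving two different degrees, and
treat the exceptional factors in the dual plane.

We take steps (i) and (ii) from Lewko, and replace (iii) and (iv). If $F$ has minimum
degree, then its gradient does not vanish identically along one of the given lines.
Differentiating (ii) with respect to the slope shows that every point where many lines
cross this line is a root of high multiplicity of some member of a fixed pencil of
polynomials in one variable (Contact Lemma). A pencil has few such roots (Pencil Lemma).
So we may delete the line at little cost and repeat.

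Differentiating a polynomial of minimum degree, and deleting lines one by one, are the
devices by which Kaplan, Sharir, and Shustin~\cite{KSS} and Quilodr\'an~\cite{Q}
simplified the proof of the joints theorem of Guth and Katz~\cite{GK}. The Pencil Lemma
is the classical count of the critical points of a rational function by its Wronskian.
Interpolation of minimum degree, successive deletion, and a Wronskian also appear in the
work of Pham, Shen, Tran, and Xue~\cite{PSTX} on distance problems. Finally, a recent
note~\cite{N} announces a two-page proof of the Szemer\'edi-Trotter theorem in
$\mathbb{F}^2$. Its text was not available to us, so the comparison above does not cover
it, and we cannot exclude an overlap with our argument.

\subsection{Restriction to a line}

After a linear change of coordinates, none of the finitely many given lines is vertical.
From now on, a \emph{line} is a set $\ell=\{(x,y)\in\C^2: y=ax+b\}$ with $a,b\in\C$. The
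\emph{restriction} of $F\in\C[x,y,z]$ to $\ell$ is the polynomial
$$F|_\ell=F(x,\,ax+b,\,a)\in\C[x].$$
We write $F_y$ and $F_z$ for partial derivatives, and $k$ is always a positive integer.

\section{Contact Lemma}\label{sec:contact}

\begin{lemma}[Contact Lemma]\label{contact}
Let $F\in\C[x,y,z]$ have degree less than $k$ in $z$, and suppose that $F$ restricts to
zero on $2k$ distinct lines through the point $(s,t)$. Then, for every line $\ell$
through $(s,t)$,
$$(x-s)^{k+1}\quad\mbox{divides}\quad (x-s)\,F_y|_\ell+F_z|_\ell .$$
\end{lemma}

\begin{proof}
Expand
$$G(u,z)=F(s+u,\ t+uz,\ z)=\sum_{j\geq 0} g_j(z)\,u^j.$$
Every factor $z$ that comes from the second argument is accompanied by a factor $u$, so
$\deg g_j<k+j$. Each $g_j$ vanishes at the $2k$ distinct slopes of the given lines. Hence
$g_0=\dots=g_k=0$. Therefore $u^{k+1}$ divides $G$, and so it also divides
$$G_z(u,z)=u\,F_y(s+u,\ t+uz,\ z)+F_z(s+u,\ t+uz,\ z).$$
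Substitute $x-s$ for $u$, and the slope of $\ell$ for $z$.
\end{proof}

\section{Pencil Lemma}\label{sec:pencil}

\begin{lemma}[Pencil Lemma]\label{pencil}
Let $A,B\in\C[x]$ have degree at most $d$ and not both be zero. Then there are at most
$1+2d/k$ numbers $s\in\C$ such that $(x-s)^{k+1}$ divides $B-sA$.
\end{lemma}

\begin{proof}
If $A$ and $B$ are linearly independent, then $B/A$ is not constant, so $W=AB'-A'B$ is a
nonzero polynomial of degree at most $2d$. Since $W=A(B-sA)'-A'(B-sA)$, every $s$ in
question is a root of $W$ of multiplicity at least $k$.

Otherwise $A=\alpha H$ and $B=\beta H$, where $H\neq 0$ has degree at most $d$ and the
scalars $\alpha,\beta$ are not both zero. Then $B-sA=(\beta-s\alpha)H$, so every $s$ in
question, with at most one exception, is a root of $H$ of multiplicity greater than $k$.
\end{proof}

\section{Combination of the two Lemmas}\label{sec:comb}

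Call a point \emph{rich} for a set of lines if it lies on at least $2k$ of them.

\begin{lemma}\label{poor}
In every set $E$ of $e\geq 1$ lines, some line contains at most $1+4e/k^2$ points that
are rich for $E$.
\end{lemma}

\begin{proof}
Put $d=\lfloor 2e/k\rfloor$. Let $V$ be the space of polynomials in $\C[x,y,z]$ of total
degree at most $d$ in $x,y$ and of degree less than $k$ in $z$. For $F\in V$, the identity
$F|_\ell=0$ amounts to $d+1$ homogeneous linear equations, while
$$\dim V=\frac{k(d+2)}{2}\,(d+1)>e(d+1).$$
So some nonzero $F\in V$ satisfies $F|_\ell=0$ for all $\ell\in E$. Choose such an $F$ of
minimum total degree.

Clearly $F$ is not a polynomial in $x$ alone, so $F_y$ or $F_z$ is nonzero. This
derivative lies in $V$ and has smaller degree than $F$, so its restriction to some line
$\ell\in E$ is nonzero. Thus the polynomials
$$A=F_y|_\ell\qquad\mbox{and}\qquad B=x\,F_y|_\ell+F_z|_\ell$$
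are not both zero, and they have degree at most $d$. If $(s,t)\in\ell$ is rich, then
$(x-s)^{k+1}$ divides $B-sA$ by Lemma~\ref{contact}. Distinct points of $\ell$ have
distinct first coordinates, so by Lemma~\ref{pencil} there are at most
$1+2d/k\leq 1+4e/k^2$ rich points on $\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We may assume that $n,e\geq 1$. Delete the lines one at a time, always choosing the line
that Lemma~\ref{poor} provides for the current set of lines. Each deletion destroys at
most $1+4e/k^2$ incidences at points that are rich for the current set. A point that is
not rich lies on at most $2k-1$ of the current lines, so each point accounts for at most
$2k-1$ of the other incidences. Hence the total number $I$ of incidences satisfies
$$I\leq (2k-1)n+e+\frac{4e^2}{k^2}.$$
Take $k=\lceil\kappa\rceil$, where $\kappa=(4e^2/n)^{1/3}$. Then $2k-1<2\kappa+1$ and
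$4e^2/k^2\leq\kappa n$, so
$$I\leq 3\kappa n+n+e=3\sqrt[3]{4}\;n^{2/3}e^{2/3}+n+e\leq 5n^{2/3}e^{2/3}+n+e.
\hspace{6mm}\qed$$

\begin{thebibliography}{99}\itemsep -1pt

\bibitem{CEGSW}
K.~L.~Clarkson, H.~Edelsbrunner, L.~J.~Guibas, M.~Sharir, and E.~Welzl,
Combinatorial complexity bounds for arrangements of curves and spheres,
\emph{Discrete Comput. Geom.} {\bf 5} (1990), 99--160.

\bibitem{GK}
L.~Guth and N.~H.~Katz,
Algebraic methods in discrete analogs of the Kakeya problem,
\emph{Adv. Math.} {\bf 225} (2010), 2828--2839.

\bibitem{KMS}
H.~Kaplan, J.~Matou\v{s}ek, and M.~Sharir,
Simple proofs of classical theorems in discrete geometry via the Guth-Katz polynomial
partitioning technique,
\emph{Discrete Comput. Geom.} {\bf 48} (2012), 499--517.

\bibitem{KSS}
H.~Kaplan, M.~Sharir, and E.~Shustin,
On lines and joints,
\emph{Discrete Comput. Geom.} {\bf 44} (2010), 838--843.

\bibitem{L}
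M.~Lewko,
A Szemer\'edi-Trotter theorem in arbitrary fields,
arXiv:2609.27023, 2026.

\bibitem{MX}
C.~Miao and R.~Xie,
The Szemer\'edi-Trotter estimate in finite field with its applications,
arXiv:2609.35190, 2026.

\bibitem{PSTX}
T.~Pham, C.-Y.~Shen, D.~T.~Tran, and B.~Xue,
Distance conjectures via incidence theorems,
arXiv:2610.01795, 2026.

\bibitem{Q}
R.~Quilodr\'an,
The joints problem in $\R^n$,
\emph{SIAM J. Discrete Math.} {\bf 23} (2010), 2211--2213.

\bibitem{SoT}
J.~Solymosi and T.~Tao,
An incidence theorem in higher dimensions,
\emph{Discrete Comput. Geom.} {\bf 48} (2012), 255--280.

\bibitem{Sz}
L.~A.~Sz\'ekely,
Crossing numbers and hard Erd\H{o}s problems in discrete geometry,
\emph{Combin. Probab. Comput.} {\bf 6} (1997), 353--358.

\bibitem{SzT}
E.~Szemer\'edi and W.~T.~Trotter,
Extremal problems in discrete geometry,
\emph{Combinatorica} {\bf 3} (1983), 381--392.

\bibitem{T}
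C.~D.~T\'oth,
The Szemer\'edi-Trotter theorem in the complex plane,
\emph{Combinatorica} {\bf 35} (2015), 95--126; arXiv:math/0305283.

\bibitem{Y}
H.-H.~H.~Yu,
Two proofs and a tight Szemer\'edi-Trotter theorem,
arXiv:2610.10649, 2026.

\bibitem{Z}
J.~Zahl,
A Szemer\'edi-Trotter type theorem in $\R^4$,
\emph{Discrete Comput. Geom.} {\bf 54} (2015), 513--572.

\bibitem{N}
\emph{A two-page proof of the Szemer\'edi-Trotter theorem in $\mathbb{F}^2$},
arXiv:2612.38644, 2026.

\end{thebibliography}

\end{document}
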